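\documentclass[aps,pre,eqsecnum,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\De}{{\mathcal D}\mkern-2mu e}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\hx}{\hat{\bf x}}
\newcommand{\hy}{\hat{\bf y}}
\newcommand{\Peq}{\Pi_{\rm eq}}
\newcommand{\tc}{\tau_{\rm c}}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{General Form of the Polymer Stress Tensor in Strongly Sheared Random Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean elastic stress of Hookean polymers in a fluctuating shear
flow at large Deborah number $\De$. L'vov, Pomyalov, Procaccia and Tiberkevich
proposed that its $xx$, $xy$ and $yy$ components stand in the universal ratio
$2\De^2:\De:1$. We first bound the deviation from this ratio by an inequality
that involves no closure and allows any back reaction of the polymers. Our main
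result concerns weak turbulence with a finite correlation time and non-Gaussian
statistics. For it we prove, with an error bound, that the ratio is
$2\De^2:\De:(1+2\De^2\Lambda)$, where $-\Lambda$ is the first time moment of the
Lagrangian correlation function of $\partial v^y/\partial x$. The new term is
absent for white noise, but it can be arbitrarily large, and it lowers the
effective polymer viscosity. Next we compute the stress in two families of exact
solutions of the coupled nonlinear equations. They show that hydro-elastic waves
do not preserve the proposed ratio. Finally we extend the closure-free
inequality to wall bounded flows.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A small amount of polymer can remove most of the turbulent drag in a pipe or a
channel~\cite{Lum69,Vir75}. The additive enters the mean momentum balance
through the average $\bm\Pi_0$ of the elastic stress tensor, and every theory of
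drag reduction has to say something about this object. Polymer stretching by
isotropic turbulence was worked out in Refs.~\cite{Che00,BFL00,BFL01}. Drag
reduced flows contain in addition a mean shear $S$ that is fast compared with
the polymer relaxation time $\tau$:
\begin{equation}
\De\equiv S\tau\gg1\ .
\end{equation}

For this limit L'vov, Pomyalov, Procaccia and Tiberkevich~\cite{LPPT05} proposed
the universal relations
\begin{equation}\label{univ}
\Pi_0^{xx}\simeq2\De^2\,\Pi_0^{yy}\,,\qquad \Pi_0^{xy}\simeq\De\,\Pi_0^{yy}\,,
\end{equation}
with $x$ the stream-wise and $y$ the cross-stream direction. For passive
polymers they derived Eq.~(\ref{univ}) from a Gaussian, $\delta$-correlated
velocity. For active polymers they linearized the equations, assumed that the
resulting hydro-elastic waves decorrelate at a rate of order $S$, and checked
self-consistency. The effective viscosity theory of drag
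reduction~\cite{LPPT04,PLB08} uses the second relation in the form
\begin{equation}\label{c1}
\Pi_0^{xy}=c_1\,\De\,\Pi_0^{yy}\,,
\end{equation}
where $c_1$ is an undetermined number, taken to be of order unity.

Later work on polymers in strong shear~\cite{CKLT05,Tur07,Vort26} has described
their orientation and extension, with explicit solutions for $\delta$-correlated
fluctuations. Long correlation times were examined for a random flow without
shear~\cite{MV11}. The recent rigorous bounds for the coupled
equations~\cite{CCW26} concern the dissipation and require weak elasticity. We
know of no proof of Eq.~(\ref{univ}) beyond white noise, and of no calculation of
$c_1$ from the velocity statistics.

This paper supplies both. Its main result is that in weak turbulence with a
correlation time of order $1/S$ or shorter the $(x,y)$ block of the stress is
\begin{subequations}\label{main}
\begin{equation}\label{main-a}
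\bm\Pi_0\simeq\frac{\Pi_0^{xy}}{\De}
\begin{pmatrix}2\De^2&\De\\ \De&1+2\De^2\Lambda\end{pmatrix},
\qquad\text{so that}\qquad c_1\simeq\frac1{1+2\De^2\Lambda}\ .
\end{equation}
The turbulence enters through one number, defined by the velocity fluctuation
$\bm v$ along a fluid trajectory:
\begin{equation}\label{main-b}
\Lambda=-\int_0^\infty r\,\av{\partial_xv^y(r)\,\partial_xv^y(0)}dr\ .
\end{equation}
\end{subequations}
The hypotheses and the error are stated in Result~2. White noise has
$\Lambda=0$. When the fluid moves back and forth, $\Lambda$ is the mean square
angle by which stream-wise material lines are tilted. An angle as small as
$1/\De$ therefore changes $c_1$ by a finite amount.

Two further findings complete the picture. Equation~(\ref{univ}) holds, with
explicit constants and for any back reaction, whenever a parameter $\mu$ that
measures the predictability of the velocity gradient is small (Results~1 and~5).
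On the other hand, the dynamics does not guarantee Eq.~(\ref{univ}). Every
Oldroyd-B fluid has stationary, weakly stirred states with $c_1\to1/2$
(Result~3), and a freely sheared hydro-elastic wave gives
$c_1\simeq2\ln\De/(\pi\De)$ (Result~4). The claim of Ref.~\cite{LPPT05} that such
waves leave the structure of the tensor intact is thus not true in general.

Section~\ref{s:eq} introduces the model and derives an exact representation of
the correlation between velocity gradient and stress. In Sec.~\ref{s:bound} we
use it to prove the closure-free inequality. Section~\ref{s:mix} contains the
proof of Eq.~(\ref{main}) and a flow in which $c_1$ takes any prescribed value
between 0 and 1. The exact wave solutions are presented in Sec.~\ref{s:wave}, and
wall bounded flows are treated in Sec.~\ref{s:wall}. Section~\ref{s:sum}
summarizes the results and their limitations. The Appendix estimates the
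amplitude of a sheared wave.

\section{Equations of motion and exact relations}\label{s:eq}

\subsection{The model and the statistical ensemble}

We use the Oldroyd-B equations, with unit density and solvent viscosity $\nu_0$:
\begin{subequations}\label{OB}
\begin{align}
\partial_t\bm V+\bm V\cdot\bm\nabla\bm V&=\nu_0\Delta\bm V-\bm\nabla p
+\bm\nabla\cdot\bm\Pi+\bm f\,,\qquad\bm\nabla\cdot\bm V=0\,,\label{OB-a}\\
\dot{\bm\Pi}&=(\bm S_0+\bm s)\bm\Pi+\bm\Pi(\bm S_0+\bm s)\T
-(\bm\Pi-\Peq\bm1)/\tau\ .\label{OB-b}
\end{align}
\end{subequations}
Here $\bm V=\bm S_0\bm r+\bm v$, $\bm S_0=S\bm n$, $\bm n=\hx\hy$, and
$s^{ij}=\partial_jv^i$. The dot is the derivative along a fluid trajectory,
$\bm f$ is an optional stirring force, and $\bm\Pi$ is positive definite. Since
$\bm n^2=0$, the mean flow deforms the fluid by
\begin{equation}
\bm E_t\equiv e^{t\bm S_0}=\bm1+St\,\bm n\ .
\end{equation}
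The norm $|\cdot|$ of a matrix is its operator norm, so $|\bm\Pi|\le\Tr\bm\Pi$.

Until Sec.~\ref{s:wall} the flow is statistically stationary and homogeneous,
with $\av{\bm v}=0$. Homogeneity means invariance under the shifts
$\bm r\to\bm r+\bm E_t\bm r_0$. By incompressibility, the values $\bm s(t)$ and
$\bm\Pi(t)$ seen by a fluid particle then form a stationary process whose
one-time statistics is the Eulerian one~\cite{Lum62,Zir01}. In particular
$\av{\bm s}=0$. We take this process to be continuous in time, and write
$\av{\,\cdot\,|\F_t}$ for the average conditioned on its history up to time $t$.

All the averages below converge under the following assumption: for some
$1\le\ell<\infty$, $\Tr\bm\Pi$ has a finite moment of order $\ell$, and $|\bm s|$
has one of order $2\ell/(\ell-1)$. For $\ell=1$ this means a finite mean stress
and a bounded gradient. Equation~(\ref{OB-a}) is needed only in
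Sec.~\ref{s:wave}. The other results rest on Eq.~(\ref{OB-b}), and apply equally
to passive and to active polymers.

\subsection{Equations for the mean stress}

Define two linear maps on symmetric tensors, and the cross-correlation tensor
$\bm Q$, by
\begin{equation}
\mathcal L(t)\bm X=\bm s(t)\bm X+\bm X\bm s(t)\T,\qquad
\mathcal E_r\bm X=\bm E_r\bm X\bm E_r\T,\qquad
\bm Q=\av{\mathcal L\bm\Pi}.
\end{equation}
Averaging Eq.~(\ref{OB-b}) gives, as in Ref.~\cite{LPPT05},
\begin{subequations}\label{mean}
\begin{align}
\Pi_0^{xx}&=\Peq+2\De\,\Pi_0^{xy}+\tau Q^{xx}\,,\label{mean-xx}\\
\Pi_0^{xy}&=\De\,\Pi_0^{yy}+\tau Q^{xy}\,,\label{mean-xy}\\
\Pi_0^{ii}&=\Peq+\tau Q^{ii}\,,\qquad i=y,z\ .\label{mean-yy}
\end{align}
\end{subequations}
We abbreviate $T\equiv\Tr\bm\Pi_0$. The laminar stress $\bm\Pi_{\rm lam}$ is the
solution with $\bm Q=0$.

\subsection{Exact representation of the cross-correlation tensor}

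Treating $\mathcal L\bm\Pi$ in Eq.~(\ref{OB-b}) as a source, we obtain
\begin{equation}\label{duh}
\bm\Pi(t)=\bm\Pi_{\rm lam}+\int_0^\infty e^{-r/\tau}\,\mathcal E_r\,
\mathcal L(t-r)\bm\Pi(t-r)\,dr\ .
\end{equation}
The contribution of the remote past drops out because $\bm\Pi$ is stationary and
$\mathcal E_r$ grows only as $r^2$. Let $\mathcal A(t)$ be a random linear map
with zero mean, jointly stationary with $\bm s$ and $\bm\Pi$. Apply it to
Eq.~(\ref{duh}), average, shift time by $r$, and condition on $\F_0$. This gives
\begin{equation}\label{key}
\av{\mathcal A\bm\Pi}=\int_0^\infty e^{-r/\tau}
\av{\av{\mathcal A(r)|\F_0}\,\mathcal E_r\,\mathcal L(0)\bm\Pi(0)}dr\ .
\end{equation}
The choice $\mathcal A=\mathcal L$ yields
\begin{equation}\label{QM}
\bm Q=\av{\mathcal M\bm\Pi},\qquad
\mathcal M(t)\equiv\int_0^\infty e^{-r/\tau}\av{\mathcal L(t+r)|\F_t}
\mathcal E_r\,dr\;\mathcal L(t)\ .
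\end{equation}
This identity replaces the Gaussian decoupling formula. Integrating by parts
against a conditional average is the standard device of the perturbed test
function method~\cite{Kus84}. Here it is combined with the positivity of
$\bm\Pi$, which bounds every remainder by the mean stress itself.

To estimate $\mathcal M$, introduce the integrated forecasts of the gradient,
\begin{equation}\label{theta}
\bm\Theta_j=\int_0^\infty(Sr)^je^{-r/\tau}\av{\bm s(r)|\F_0}dr\,,\qquad
\vartheta=|\bm\Theta_0|+2|\bm\Theta_1|+|\bm\Theta_2|\ .
\end{equation}
With $\bm Z=\mathcal L\bm X$ one has
\begin{equation}\label{MZ}
\mathcal M\bm X=\bm\Theta_0\bm Z+\bm\Theta_1(\bm n\bm Z+\bm Z\bm n\T)
+\bm\Theta_2\,\bm n\bm Z\bm n\T+\text{transpose}\,,
\end{equation}
and therefore
\begin{equation}\label{Mbound}
|\mathcal M\bm X|\le2\vartheta|\bm Z|\le4\vartheta|\bm s||\bm X|\ .
\end{equation}

\section{A closure-free bound on the stress tensor}\label{s:bound}

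\subsection{The bound and its derivation}

The deviation from Eq.~(\ref{univ}) is controlled by the stress-weighted average
\begin{equation}\label{mu}
\mu\equiv\De\,\tau\,\frac{\av{\vartheta\,|\bm s|\,\Tr\bm\Pi}}{\av{\Tr\bm\Pi}}\ .
\end{equation}

\medskip\noindent\textbf{Result 1.} \emph{In every flow of the class defined in
Sec.~\ref{s:eq} that has $\De\ge4$ and $\mu\le1/24$,}
\begin{equation}\label{R1}
\left|\frac{\Pi_0^{xy}}{\De\,\Pi_0^{yy}}-1\right|\le20\mu\,,\qquad
\left|\frac{\Pi_0^{xx}}{2\De^2\Pi_0^{yy}}-1\right|\le25\mu+\frac1{2\De^2}\ .
\end{equation}

\noindent\emph{Proof.} Equations~(\ref{QM}) and (\ref{Mbound}) give
$\tau|Q^{ij}|\le4\mu T/\De$. Eliminate $\Peq$ and $\Pi_0^{xy}$ from
Eqs.~(\ref{mean}). For $\De\ge4$ we find
\begin{subequations}\label{elim}
\begin{align}
|\Pi_0^{xx}-(2\De^2+1)\Pi_0^{yy}|&=\tau|2\De\,Q^{xy}+Q^{xx}-Q^{yy}|\le10\mu T\,,
\label{elim-a}\\
|\Pi_0^{zz}-\Pi_0^{yy}|&=\tau|Q^{zz}-Q^{yy}|\le2\mu T\ .
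\end{align}
\end{subequations}
Hence $T\le(2\De^2+3)\Pi_0^{yy}+12\mu T$. Since $12\mu\le1/2$, it follows that
$T\le5\De^2\Pi_0^{yy}$. Substituting this into Eqs.~(\ref{mean-xy}) and
(\ref{elim-a}) gives Eq.~(\ref{R1}). \hfill$\square$

\subsection{Relation to the passive and active regimes}

Suppose that $|\bm s|\le\sigma$ and that the forecast $\av{\bm s(r)|\F_0}$ decays
exponentially in a time $\tc\lesssim1/S$. Then
$\mu\lesssim\De\,\tau\sigma^2\tc$. The coil-stretch threshold of
Ref.~\cite{LPPT05} lies at $\tau\sigma^2\tc\sim\De^{-2}$, where
$\mu\lesssim1/\De$. Result~1 therefore establishes Eq.~(\ref{univ}) for all
intensities that are small compared with $\De$ times the threshold intensity. The
polymers may modulate the intensity in any way, since only the forecast of
$\bm s$ itself is restricted.

The active regime postulated in Ref.~\cite{LPPT05} has $|\bm s|\sim S/\De$,
oscillation frequency $\omega\sim\sqrt{\De}\,S$, and decorrelation rate $S$. If
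the forecast oscillates and decays in this way, then
$\vartheta\sim|\bm s|/\omega$ and $\mu\sim\De^{-1/2}$. Given that postulate,
Eq.~(\ref{univ}) follows from Result~1 without linearization. Whether waves obey
the postulate is a separate question, which we take up in Sec.~\ref{s:wave}.

\section{Polymer stretching at finite correlation time}\label{s:mix}

We now go beyond small $\mu$ and prove Eq.~(\ref{main}). The result is stated in
Sec.~\ref{ss:stat} and derived in Secs.~\ref{ss:dec}--\ref{ss:sol}. Its
consequences are drawn in Secs.~\ref{ss:cons} and \ref{ss:pulse}.

\subsection{General form of the stress tensor}\label{ss:stat}

Assume that the flow is statistically symmetric under $z\to-z$, so that
$\Pi_0^{xz}=\Pi_0^{yz}=0$. Assume also that for some constant $A\ge1$ and all
$r,r'\ge0$,
\begin{subequations}\label{mix}
\begin{gather}
|\bm s|\le\sigma\,,\qquad S\tc\le A\,,\qquad
\big|\av{\bm s(r)|\F_0}\big|\le A\sigma e^{-r/\tc}\,,\label{mix-a}\\
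\Big|\av{s^{ij}(r+r')s^{kl}(r)|\F_0}-\av{s^{ij}(r+r')s^{kl}(r)}\Big|
\le A\sigma^2e^{-r/\tc}\ .\label{mix-b}
\end{gather}
\end{subequations}
The decay conditions hold for any bounded, uniformly exponentially mixing
process. They require neither isotropy nor invariance under time reversal. In
this section $c$ and the constants in $O(\cdot)$ depend only on $A$, unless
stated otherwise.

Let $\bm a=\bm s\hx=\partial_x\bm v$, and define
\begin{equation}
K^{ij}(r)=\av{a^i(r)a^j(0)},\qquad
\Xi^{ij}=\int_{-\infty}^\infty K^{ij}(r)\,dr\,,\qquad
\Lambda=-\int_0^\infty rK^{yy}(r)\,dr\ .
\end{equation}
The matrix $\bm\Xi$ is the spectral density of $\bm a$ at zero frequency, so it is
symmetric and nonnegative. The small parameters are
\begin{equation}
d\equiv\tau\sigma^2\tc\,,\qquad\epsilon\equiv d+1/\De\ .
\end{equation}

\medskip\noindent\textbf{Result 2.} \emph{There is $\epsilon_0(A)>0$ such that,
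under the above assumptions, every stationary state with finite mean stress and
$\epsilon\le\epsilon_0$ satisfies}
\begin{subequations}\label{R2}
\begin{align}
\Pi_0^{xx}&=2\De\,\Pi_0^{xy}\,[1+O(d+\De^{-2})]\,,\label{R2-a}\\
\frac1{c_1}=\frac{\De\,\Pi_0^{yy}}{\Pi_0^{xy}}
&=1+2\De^2\Lambda+O\big((1+\De\,d)\sqrt d\,\big)\,,\label{R2-b}\\
\Pi_0^{ii}&=\Peq+[\tau\Xi^{ii}+O(\epsilon d)]\,\Pi_0^{xx}\,,\qquad i=y,z\ .
\label{R2-c}
\end{align}
\end{subequations}

The natural size of $\De^2\Lambda$ is $\De\,d$, and this product is not required
to be small. When $\De^2\Lambda$ has that size, the relative error in
Eq.~(\ref{R2-b}) is $O(\sqrt d)$.

\subsection{Decoupling of the cross-correlation tensor}\label{ss:dec}

By Eq.~(\ref{mix-a}), $\vartheta\le c\sigma\tc$. Hence
$\tau|\mathcal M\bm X|\le cd|\bm X|$ and $\tau|\bm Q|\le cdT$. Now read
Eqs.~(\ref{mean}) in order. The first gives $\Pi_0^{xy}\le cT/\De$. The second and
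third then give
\begin{equation}\label{apriori}
\Pi_0^{yy}\le c\,\epsilon T/\De\,,\qquad
\Peq,\ \Pi_0^{zz}\le c\,(d+\De^{-2})T\ .
\end{equation}
Thus $\Pi_0^{xx}=T[1+O(d+\De^{-2})]$. Returning to Eq.~(\ref{mean-xx}) proves
Eq.~(\ref{R2-a}). It also follows that
\begin{equation}\label{uniax}
\bm\Pi_0=\Pi_0^{xx}\,[\hx\hx+O(\epsilon)]\ .
\end{equation}

Next write $\mathcal M=\av{\mathcal M}+\widetilde{\mathcal M}$. The forecast
$\langle\widetilde{\mathcal M}(r)|\F_0\rangle$ is an integral over $r'$ of the
differences in Eq.~(\ref{mix-b}), with weights at most $c(1+Sr')^2$. Each
difference is also bounded by $2A\sigma^2e^{-r'/\tc}$, as one sees by
conditioning first on $\F_r$ and using Eq.~(\ref{mix-a}). The geometric mean of
the two bounds gives
\begin{equation}
\big|\langle\widetilde{\mathcal M}(r)|\F_0\rangle\big|
\le c\sigma^2\tc\,e^{-r/2\tc}\ .
\end{equation}
We may therefore use Eq.~(\ref{key}) a second time, with
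$\mathcal A=\widetilde{\mathcal M}$. In terms of the Kubo number
$\kappa=\sigma\tc$ the outcome is
\begin{equation}\label{bourret}
\tau\bm Q=\tau\av{\mathcal M}\bm\Pi_0+O(\kappa dT)\,,\qquad
\kappa^2\le Ad/\De\le A\epsilon^2\ .
\end{equation}
The leading term is Bourret's approximation~\cite{Bou62,vK76}. The error bound is
relative to the actual stress, so it does not deteriorate near the coil-stretch
transition.

Insert Eq.~(\ref{uniax}) into Eq.~(\ref{bourret}). The factor $e^{-r/\tau}$ in
$\av{\mathcal M}$ can be dropped at the cost of an error $O(dT/\De)$. Using
$\bm E_r\hx=\hx$ we get
\begin{equation}
\frac{\tau\bm Q}{\Pi_0^{xx}}=\tau\int_0^\infty
\big[\av{\bm a(r)\,\bm E_r\bm a(0)}+\bm N(r)\,\hx+\text{transpose}\big]dr
+O(\epsilon d)\,,\qquad
\bm N(r)\equiv\av{\bm s(r)\bm E_r\bm a(0)},
\end{equation}
where adjacent vectors form dyads. The components that we need are
\begin{subequations}\label{Qcomp}
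\begin{align}
\tau Q^{ii}/\Pi_0^{xx}&=\tau\Xi^{ii}+O(\epsilon d)\,,\qquad i=y,z\,,
\label{Qcomp-a}\\
\tau Q^{xy}/\Pi_0^{xx}&=-\De\,\Lambda+\tau\Xi^{xy}
+\tau\int_0^\infty N^y\,dr+O(\epsilon d)\ .\label{Qcomp-b}
\end{align}
\end{subequations}
Equation~(\ref{Qcomp-a}) proves Eq.~(\ref{R2-c}). The first three terms on the
right of Eq.~(\ref{Qcomp-b}) appear to be all of order $d$. We show next that
only the first one survives.

\subsection{Cancellation due to spatial homogeneity}\label{ss:null}

Let $\bm F(t,t')$ be the deformation gradient along a trajectory between times
$t'$ and $t$. For a particle that is at $\bm r$ at time $t'$, the position at
time $t$ minus $\bm E_{t-t'}\bm r$ is a homogeneous random field of $\bm r$. Its
gradient has zero mean, and so
\begin{equation}\label{Fmean}
\av{\bm F(t,t')}=\bm E_{t-t'}\ .
\end{equation}
This is the familiar fact that homogeneous turbulence does not affect a uniform
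mean magnetic field~\cite{Mof78}. Differentiating in $t$ gives
$\av{\bm s(t)\bm F(t,t')}=0$. Differentiating once more, in $t'$, gives
$\av{\bm s(t)\bm F(t,t')\bm s(t')}=0$. Consequently
\begin{equation}\label{Nexact}
\bm N(r)=-\av{\bm s(r)\,[\bm F(r,0)-\bm E_r]\,\bm a(0)}.
\end{equation}

Gronwall's inequality for $\bm E_{-r}\bm F(r,0)$ shows that
$|\bm F(r,0)-\bm E_r|\le2\sigma r(1+Sr)^3$ as long as $\sigma r(1+Sr)^2\le1$. For
small $\kappa$ this condition holds up to $r_0=\tc\ln(1/\kappa)$. We use
Eq.~(\ref{Nexact}) for $r<r_0$. For $r>r_0$ we use
$|\bm N|\le A\sigma^2(1+Sr)e^{-r/\tc}$, which follows from Eq.~(\ref{mix-a}).
Together they give
\begin{equation}\label{Nbound}
\tau\int_0^\infty|\bm N|\,dr\le c\,d\,\kappa\ln^5(1/\kappa)\le c\,d\sqrt\kappa
\le c\sqrt d\;d^{3/4}\De^{-1/4}\le c\,\epsilon\sqrt d\ .
\end{equation}

\subsection{Solution for the mean stress}\label{ss:sol}

It remains to estimate $\Xi^{xy}$, and here the finiteness of the stress is
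essential. Equations~(\ref{R2-c}) and (\ref{apriori}), with $\Peq\ge0$, give
\begin{equation}\label{Xiyy}
\tau\Xi^{yy}\le\Pi_0^{yy}/\Pi_0^{xx}+c\,\epsilon d\le c\,\epsilon^2\ .
\end{equation}
Since $\bm\Xi$ is nonnegative and $\tau\Xi^{xx}\le cd$, we have
$\tau|\Xi^{xy}|\le c\,\epsilon\sqrt d$. Equations~(\ref{mean-xy}),
(\ref{Qcomp-b}) and (\ref{Nbound}) now combine into
\begin{equation}
\De\,\Pi_0^{yy}=\Pi_0^{xy}+[\De\,\Lambda+O(\epsilon\sqrt d)]\,\Pi_0^{xx}\ .
\end{equation}
Divide by $\Pi_0^{xy}$, and use Eq.~(\ref{R2-a}) together with
$\De\,|\Lambda|\le cd$. Since $\De\,\epsilon=1+\De\,d$, this is Eq.~(\ref{R2-b}).
The proof of Result~2 is complete. \hfill$\square$

\subsection{When the universal form holds}\label{ss:cons}

\paragraph{Criterion.} Let $\De\to\infty$ with $\De\,d$ bounded. By Result~2,
Eq.~(\ref{univ}) holds if and only if $\De^2\Lambda\to0$.

\paragraph{Turbulence with power at zero frequency.} Suppose that
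$\Xi^{yy}\ge\alpha\sigma^2\tc$ with a fixed $\alpha>0$, and let the constants
depend also on $\alpha$. For small $\epsilon$, Eq.~(\ref{Xiyy}) forces
$d\le c\De^{-2}$. Then Eq.~(\ref{univ}) holds with relative error $O(1/\De)$,
however close the flow is to the coil-stretch transition. Moreover, by
Eq.~(\ref{R2-c}),
\begin{equation}
\frac{\Peq}{\Pi_0^{yy}}=1-2\tau\De^2\Xi^{yy}+O(1/\De)\,,\qquad
\frac{\Pi_0^{zz}}{\Pi_0^{yy}}=1+2\tau\De^2(\Xi^{zz}-\Xi^{yy})+O(1/\De)\ .
\end{equation}
The first expression vanishes at the threshold found for white noise in
Ref.~\cite{LPPT05}.

\paragraph{Meaning and sign of $\Lambda$.} The accumulated tilt of a stream-wise
line has the variance
\begin{equation}
\Big\langle\Big(\int_0^ta^y\,dr\Big)^2\Big\rangle
=\Xi^{yy}t+2\Lambda+O(\kappa^2e^{-t/\tc})\ .
\end{equation}
Thus $\Xi^{yy}$ measures the diffusive part of the tilt and $\Lambda$ its
reversible part. The left side is nonnegative. Taking $t=\tc\ln\De$ and using
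Eq.~(\ref{Xiyy}) gives $\De^2\Lambda\ge-c\,(1+\De\,d)^2\ln\De/\De$. For bounded
$\De\,d$, every limiting value of $c_1$ therefore lies in $(0,1]$.

\subsection{A flow with any prescribed value of $c_1$}\label{ss:pulse}

All these values occur. To see this we use the wave vector and polarization of a
sheared plane wave,
\begin{equation}\label{km}
\bm k(t)=k_0(1,-q,0)\,,\qquad\bm m(t)=(q,1,0)\,,\qquad q\equiv St\ .
\end{equation}
They satisfy $\dot{\bm k}=-\bm S_0\T\bm k$, $\dot{\bm m}=\bm S_0\bm m$ and
$\bm k\cdot\bm m=0$. If $\bm v$ is parallel to $\bm m$, the phase
$\phi=\bm k\cdot\bm r+\varphi$ is constant along trajectories.

Prescribe a stationary sequence of pulses of duration $1/S$, separated by
independent exponential gaps of mean $1/S$. Within a pulse, with $t$ counted from
its start, let
\begin{equation}
\bm v=\dot\zeta\,\bm m\cos\phi\,,\qquad k_0\zeta(t)=\lambda\,\zeta_0(St)/\De\ .
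\end{equation}
Here $\zeta_0$ is a fixed smooth function supported in $(0,1)$, with
$\int\zeta_0^2\,dq=2$. The phases $\varphi$ of the pulses are independent and
uniform. We check the hypotheses of Result~2.

First, during a pulse $\bm F=(\bm1-\zeta\sin\phi\;\bm m\bm k)\bm E_t$. A complete
pulse thus produces the same deformation as the mean shear alone, and
$|\bm F(t,t-r)|$ grows at most linearly in $r$. The stationary stress
\begin{equation}
\bm\Pi(t)=\frac{\Peq}{\tau}\int_0^\infty e^{-r/\tau}\,
\bm F(t,t-r)\bm F(t,t-r)\T\,dr
\end{equation}
is therefore bounded.

Second, the state seen by a particle is either ``gap'', or the age of the current
pulse together with $\phi$. This state is a Markov process. From any starting
point it is ``gap'' a time $1/S$ later with probability at least $e^{-1}$.
Doeblin's criterion then gives Eqs.~(\ref{mix}), with $\tc\sim1/S$ and a constant
$A$ that does not depend on $\lambda$ or $\De$.

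Finally, $a^y=\dot\theta$ with $\theta=-k_0\zeta\sin\phi$. Hence $K^{yy}$ is minus
the second derivative of the correlation function of $\theta$, and
$\Lambda=\av{\theta^2}=\lambda^2/(2\De^2)$. Since $d\sim\lambda^2/\De$, Result~2
yields
\begin{equation}
c_1=\frac{1+O(\lambda/\sqrt{\De})}{1+\lambda^2}\,,\qquad\lambda^2\ll\De\ .
\end{equation}
This flow has $\mu\le c\lambda^2$. The linear dependence on $\mu$ in Result~1
therefore cannot be improved.

\section{Hydro-elastic waves: exact solutions}\label{s:wave}

The velocity in the last example was prescribed. We now solve
Eqs.~(\ref{OB-a}) and (\ref{OB-b}) together, at arbitrary amplitude. The
linearized dynamics of the two disturbances considered here is
known~\cite{HJK09,JK11,PZ14,PZ15}. Each of them solves the nonlinear equations
for the same reason as a Newtonian Kelvin mode~\cite{CC86}. What we add is the
mean stress that they produce.

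\subsection{Stationary span-wise waves}

Let all fluctuations depend on $z$ and $t$ only, with $v^z=0$. We stir with a
stationary force along $\hy$ that has a single wave number $k$, and set
\begin{equation}
g=\nu_0k^2\tau\,,\qquad\Omega=k\tau\sqrt{\Peq}\ .
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{For $g=1$ and any $\De$ and $\Omega$,
Eqs.~(\ref{OB}) have stationary homogeneous solutions with}
\begin{equation}\label{R3}
\Pi_0^{yy}=\Peq+2H\,,\qquad\Pi_0^{xy}=\De\,(\Peq+H)\,,\qquad
\Pi_0^{xx}=\Peq+2\De^2(\Peq+H)\,,
\end{equation}
\emph{where $H>0$ is arbitrary. Thus $c_1\to1/2$ for $H\gg\Peq$. For general $g$
and a force that is white in time, the same limit gives}
\begin{equation}\label{R3b}
c_1\to1-\frac{1+\Omega^2}{2(g+\Omega^2)}\ .
\end{equation}

\noindent\emph{Proof.} The equations are satisfied with $\Pi^{zz}=\Peq$ and a
constant pressure. The fields $v^i$ and $\Pi^{iz}$, $i=x,y$, then obey closed
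linear equations, and the other components of $\bm\Pi$ exert no force. Put
$v^i=u_i\cos kz$ and $\Pi^{iz}=-\sqrt{\Peq}\,b_i\sin kz$. With time measured in
units of $\tau$,
\begin{subequations}\label{span}
\begin{align}
\dot u_y&=-gu_y-\Omega b_y+f\,,&\dot b_y&=-b_y+\Omega u_y\,,\label{span-a}\\
\dot u_x&=-gu_x-\Omega b_x-\De\,u_y\,,&\dot b_x&=-b_x+\Omega u_x+\De\,b_y\ .
\label{span-b}
\end{align}
\end{subequations}
This system is stable, so a stationary Gaussian $f$ of zero mean produces a
stationary Gaussian solution. Adding an independent copy shifted by a quarter
wavelength makes the flow homogeneous. The other components of $\bm\Pi$ follow by
integrating Eq.~(\ref{OB-b}). They have finite moments, and
\begin{equation}
\tau Q^{ij}=\Omega\av{u_ib_j+u_jb_i},\qquad i,j=x,y\ .
\end{equation}

Set $H=\langle b_y^2\rangle$. Stationarity of $b_y^2$ gives
$\Omega\av{u_yb_y}=H$, so $\tau Q^{yy}=2H$. For $g=1$, Eqs.~(\ref{span-b}) are
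solved by
\begin{equation}
b_x=0\,,\qquad u_x=-\De\,b_y/\Omega\,,
\end{equation}
whatever the force. Hence $Q^{xx}=0$ and $\tau Q^{xy}=-\De\,H$. Equations
(\ref{mean}) then give Eq.~(\ref{R3}).

For general $g$ and white $f$, stationarity of $u_yb_y$, $u_xu_y$, $b_xb_y$ and
$u_xb_y+u_yb_x$ gives, in this order,
\begin{gather}
\av{u_y^2}=H[1+(1+g)/\Omega^2]\,,\qquad
2g\av{u_xu_y}=-\tau Q^{xy}-\De\av{u_y^2},\nonumber\\
2\av{b_xb_y}=\tau Q^{xy}+\De\,H\,,\qquad
(1+g)\,\tau Q^{xy}=2\Omega^2\av{u_xu_y-b_xb_y}.
\end{gather}
The solution is $\tau Q^{xy}=-\De\,H(1+\Omega^2)/(g+\Omega^2)$, which gives
Eq.~(\ref{R3b}). \hfill$\square$

\medskip
The choice $g=1$ is available in every fluid with $\nu_0>0$. The stirring is then
weak in the following sense. Its power is
$(H+\langle u_y^2\rangle)/\tau$, which for a white force equals
$2H(1+\Omega^{-2})/\tau$. At fixed $\Omega$ this is a fraction $O(\De^{-2})$ of
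the power $S\Pi_0^{xy}$ supplied by the shear.

Equation~(\ref{R3b}) takes every value below 1, including zero and negative
values. It tends to the passive value 1 for $g\gg1+\Omega^2$, and to $1/2$ for
waves of high quality, $\Omega\gg1+g$.

\subsection{Freely sheared waves}

The wave vector of a span-wise wave is not changed by the shear.
Reference~\cite{LPPT05} attributes the decorrelation rate $S$ to precisely that
change. We therefore turn to a wave that is sheared as in Eq.~(\ref{km}).

Take $\bm f=0$ and $\nu_0=0$. Start from $\bm\Pi=\bm\Pi_{\rm lam}$ and
$\bm v=U_0\hy\cos(k_0x+\varphi)$, with $\varphi$ uniformly distributed. The
frequency of the wave is given by
\begin{equation}
\omega^2=\bm k\cdot\bm\Pi_{\rm lam}\bm k=k_0^2\Peq w^2\,,\qquad
w^2=1+\De^2+(\De-q)^2\ .
\end{equation}
We write $\omega_0=\omega(0)$ and $\delta=S/\omega_0$. The regime considered in
Ref.~\cite{LPPT05} has $\delta\sim\De^{-1/2}$. The total stress produced by the
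wave is
\begin{equation}
\bm I=\int_0^\infty[\bm\Pi_0(t)-\bm\Pi_{\rm lam}]\,dt\ .
\end{equation}

\medskip\noindent\textbf{Result 4.} \emph{For large $\De$, small $\delta$ and any
amplitude $U_0$,}
\begin{equation}\label{R4}
I^{yy}=\frac{\pi U_0^2}{8S}\Big[1+O\Big(\delta+\frac{\ln\De}{\De}\Big)\Big],\qquad
I^{xy}=\frac{U_0^2\ln\De}{4S}\Big[1+O\Big(\delta+\frac1{\ln\De}\Big)\Big],
\end{equation}
\emph{and $I^{xx}$ lies between two positive constant multiples of
$U_0^2\De/S$. All the constants are absolute.}

\medskip\noindent\emph{Proof.} Substitute into Eqs.~(\ref{OB}) the ansatz
\begin{equation}
\bm v=\psi\,\bm m\cos\phi\,,\qquad
\bm\Pi=\bm\Pi_{\rm lam}+\bm\Pi_1\sin\phi+2h\,\bm m\bm m\sin^2\phi\,,\qquad
\bm\Pi_1\bm k=\beta\bm m\ .
\end{equation}
The terms in $\sin\phi$ give a linear equation for $\bm\Pi_1(t)$, which preserves
the last condition. The $\sin^2\phi$ term exerts no force and is not stretched by
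$\bm s$, because $\bm k\cdot\bm m=0$. The pressure balances the component of
Eq.~(\ref{OB-a}) along $\bm k$. What remains is the exact system
\begin{equation}\label{kelvin}
\frac d{dt}\big[(1+q^2)\psi\big]=(1+q^2)\beta\,,\qquad
\dot\beta=-\beta/\tau-\omega^2\psi\,,\qquad
\dot h=-h/\tau-\psi\beta\,,
\end{equation}
with $\psi(0)=U_0$ and $\beta(0)=h(0)=0$. The mean stress is
$\bm\Pi_0=\bm\Pi_{\rm lam}+h\,\bm m\bm m$.

Put $B=\sqrt{1+q^2}\,\beta/\omega$. The identity
$1/\tau+2\dot\omega/\omega=(1+q^2)/(\tau w^2)$ allows us to split $h$ as
\begin{equation}
h=\frac{B^2}{2(1+q^2)}+h_1\,,\qquad\tau\dot h_1+h_1=\frac{B^2}{2w^2}\ .
\end{equation}
Integrating $h$, $qh$ and $q^2h$ over time, we find
\begin{subequations}\label{Iint}
\begin{align}
I^{yy}&=\frac12\int_0^\infty B^2\Big[\frac1{1+q^2}+\frac1{w^2}\Big]dt\,,\\
I^{xy}&=\frac12\int_0^\infty B^2\Big[\frac q{1+q^2}+\frac{q+\De}{w^2}\Big]dt\,,\\
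I^{xx}&=\frac12\int_0^\infty B^2
\Big[\frac{q^2}{1+q^2}+\frac{(q+\De)^2+\De^2}{w^2}\Big]dt\ .
\end{align}
\end{subequations}

The Appendix proves two facts. First, $B^2\le cU_0^2e^{-q/\De}$. Second, against
the weights $1$, $1/(1+q^2)$ and $q/(1+q^2)$ one may replace $B^2$ by
$\frac12U_0^2e^{-q/\De}(\omega_0/\omega)[1+O(\delta)]$, with an additional error
$O(\delta U_0^2/S)$ in the integral.

By the first fact and $w\ge\De$, the terms with $1/w^2$ contribute
$O(U_0^2/S\De)$ to $I^{yy}$ and $O(U_0^2/S)$ to $I^{xy}$. For the other terms,
note that $e^{-q/\De}\omega_0/\omega=1+O(q/\De)$ and that $\omega_0/\omega\le\sqrt2$.
The integrals of this factor over $q$ against $1/(1+q^2)$ and $q/(1+q^2)$ are
therefore $\pi/2+O(\ln\De/\De)$ and $\ln\De+O(1)$. This gives Eq.~(\ref{R4}). The
bracket in $I^{xx}$ lies between $1/2$ and $10$, which gives the last claim.
\hfill$\square$

\medskip
The components of $\bm I$ thus scale as $\De:\ln\De:1$, and not as
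$\De^2:\De:1$. In particular
\begin{equation}
\frac{I^{xy}}{\De\,I^{yy}}\simeq\frac{2\ln\De}{\pi\De}\to0\ .
\end{equation}
Since $U_0$ is arbitrary, the wave can dominate the time average of the stress
over any fixed long interval.

The result also locates the step at which the argument of Ref.~\cite{LPPT05}
fails for free waves. The Appendix shows that
$I^{yy}\simeq\int\langle(v^y)^2\rangle dt$, which is the usual equipartition for
elastic waves~\cite{BFL01,FL03}. Integrating the mean stress equation over time
then gives
\begin{equation}
\int Q^{yy}dt\simeq\frac1\tau\int\av{(v^y)^2}dt\,,\qquad
\int Q^{xy}dt\simeq-\De\int Q^{yy}dt\ .
\end{equation}
A decorrelation rate $S$ would give $Q^{yy}\sim S\langle(v^y)^2\rangle$, which is
larger by a factor $\De$. The shear changes the wave adiabatically and does not
randomize its phase. As a result the condition $|Q^{xy}|\ll\De\,Q^{yy}$, on which
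Eq.~(\ref{univ}) rests, is violated.

\section{Polymer stretching in wall bounded turbulence}\label{s:wall}

Result~1 has a counterpart in a channel, which does not assume local homogeneity.
Let the flow be stationary, and homogeneous in $x$ and $z$, with a bounded mean
shear $S(y)$. A particle placed uniformly across the channel again sees a
stationary process. We include its coordinate $y$ in $\F_t$, and require of $v^y$
the same moments as of $\bm s$.

To select a layer, choose any smooth weight $\chi(y)>0$ and define
\begin{equation}
\hat{\bm\Pi}=\chi\bm\Pi\,,\qquad\bm\Pi_\chi=\langle\hat{\bm\Pi}\rangle\,,\qquad
S_*=\frac{\langle S\hat\Pi^{yy}\rangle}{\Pi_\chi^{yy}}\,,\qquad
\Delta^2=\frac{\langle(S/S_*-1)^2\hat\Pi^{yy}\rangle}{\Pi_\chi^{yy}}\ .
\end{equation}
The number $\Delta$ measures the variation of the shear across the layer. Along a
trajectory,
\begin{gather}
\dot{\hat{\bm\Pi}}=S_*(\bm n\hat{\bm\Pi}+\hat{\bm\Pi}\bm n\T)
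-\hat{\bm\Pi}/\tau+\hat{\bm Z}+\bm R\,,\label{chan}\\
\hat{\bm Z}=\hat{\bm s}\hat{\bm\Pi}+\hat{\bm\Pi}\hat{\bm s}\T,\qquad
\hat{\bm s}=\bm s+\frac{v^y\chi'}{2\chi}\,\bm1\,,\qquad
\bm R=(S-S_*)(\bm n\hat{\bm\Pi}+\hat{\bm\Pi}\bm n\T)+\frac{\chi\Peq}\tau\,\bm1\ .
\nonumber
\end{gather}
Turbulent transport of stress across the layer is contained in $\hat{\bm s}$.
Form $\vartheta$ from $\hat{\bm s}$ and $S_*$ as in Eq.~(\ref{theta}), and put
\begin{equation}
\De=S_*\tau\,,\qquad T=\Tr\bm\Pi_\chi\,,\qquad
\mu_\chi=\De\,\tau\,\frac{\langle\vartheta\,|\hat{\bm Z}+\bm R|\rangle}{2T}\ .
\end{equation}

\medskip\noindent\textbf{Result 5.} \emph{If $\De\ge4$, $\mu_\chi\le1/24$ and
$\Delta\le1/4$, then}
\begin{equation}\label{R5}
\left|\frac{\Pi_\chi^{xy}}{\De\,\Pi_\chi^{yy}}-1\right|\le32\mu_\chi\,,\qquad
\left|\frac{\Pi_\chi^{xx}}{2\De^2\Pi_\chi^{yy}}-1\right|
\le40\mu_\chi+3\Delta+\frac1{2\De^2}\ .
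\end{equation}

\noindent\emph{Proof.} Treat $\hat{\bm Z}+\bm R$ as the source in
Eq.~(\ref{chan}). The steps that led to Eq.~(\ref{MZ}) apply with
$\hat{\bm Z}+\bm R$ in place of $\bm Z$. They show that
$\bm Q=\langle\hat{\bm Z}\rangle$ obeys $\tau|\bm Q|\le4\mu_\chi T/\De$.

By the choice of $S_*$, the average of Eq.~(\ref{chan}) is again
Eq.~(\ref{mean}), with $\Peq$ replaced by $\av\chi\Peq$ and with one extra term
$J=2\tau\langle(S-S_*)\hat\Pi^{xy}\rangle$ in the $xx$ equation. Positivity of
$\hat{\bm\Pi}$ and the Cauchy--Schwarz inequality give
\begin{equation}
|J|\le2\De\,\Delta\sqrt{T\,\Pi_\chi^{yy}}\le T/8+\De^2\Pi_\chi^{yy}/2\ .
\end{equation}
Equations~(\ref{elim}) hold with $|J|$ added to the bound in the first line.
Therefore $3T/8\le(5\De^2/2+3)\Pi_\chi^{yy}$, and $T\le8\De^2\Pi_\chi^{yy}$.
Equation~(\ref{R5}) follows as before. \hfill$\square$

\medskip
In a layer with small $\mu_\chi$, the polymer momentum flux is thus described by
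the effective viscosity $\tau\Pi^{yy}$, with coefficient one.

\section{Summary and discussion}\label{s:sum}

We have examined the mean polymer stress at large Deborah number without any
closure. For weak, rapidly decorrelating turbulence in a uniform shear the
effective polymer viscosity is
\begin{equation}\label{nu}
\nu_{\rm p}\equiv\frac{\Pi_0^{xy}}S\simeq\frac{\tau\,\Pi_0^{yy}}{1+2\De^2\Lambda}
\simeq\frac{\tau\,\Pi_0^{xx}}{2\De^2}\ .
\end{equation}
The form proposed in Ref.~\cite{LPPT05} is the case $\De^2\Lambda\ll1$. It holds
with error $O(1/\De)$ when $\partial_xv^y$ has appreciable power at zero
frequency. More generally it holds whenever $\mu$ is small, for active polymers
and in a channel as well.

The correction has a simple origin. A polymer that is tilted and then tilted back
contributes to $\Pi_0^{yy}$, but the shear has no time to stretch it, so it adds
almost nothing to the momentum flux. Hydro-elastic waves are motions of this
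kind, and our exact solutions confirm that they can reduce $c_1$ by an
arbitrarily large factor. A profile of $\Pi_0^{yy}$ therefore does not by itself
determine the effective viscosity.

The results have definite limits. They concern Hookean polymers with a single
relaxation time. Results~1, 2 and~5 take a stationary state as given, and we have
not shown that turbulence near maximum drag reduction has small $\mu_\chi$ or
satisfies Eqs.~(\ref{mix}). Equation~(\ref{nu}) is proved for homogeneous shear
only. The solutions of Sec.~\ref{s:wave} contain no interactions between waves of
different directions. If such interactions decorrelate the waves fast enough,
Result~1 restores Eq.~(\ref{univ}). Measuring the Lagrangian correlation function
of $\partial_xv^y$ in a drag reduced flow would help to decide whether they do.

\appendix
\section{Amplitude of a sheared wave}

In terms of $U=\sqrt{1+q^2}\,\psi$ and $B$, the first two of
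Eqs.~(\ref{kelvin}) read
\begin{equation}
\dot U=\omega B+(\rho-\gamma)U\,,\qquad\dot B=-\omega U-(\rho+\gamma)B\,,\qquad
2\gamma=\frac1\tau+\frac{\dot\omega}\omega\,,\qquad
\rho=\gamma-\frac{Sq}{1+q^2}\ .
\end{equation}
Since $\dot\omega/\omega=S(q-\De)/w^2$, we have $|\gamma|\le1/\tau$ and
$|\rho|\le2S$ for $\De\ge1$. Also $\omega\ge\omega_0/\sqrt2$. Direct
differentiation gives
\begin{subequations}
\begin{align}
\Big(\frac d{dt}+2\gamma\Big)(U^2+B^2)&=2\rho\,(U^2-B^2)\,,\\
\Big(\frac d{dt}+2\gamma\Big)(UB)&=-\omega\,(U^2-B^2)\ .\label{UB}
\end{align}
\end{subequations}
The combination $G=U^2+B^2+2(\rho/\omega)UB$ therefore obeys
\begin{equation}\label{G}
\dot G+2\gamma G=2UB\,\frac d{dt}\Big(\frac\rho\omega\Big),\qquad
G=(U^2+B^2)[1+O(\delta)]\ .
\end{equation}

The derivative of $\rho/\omega$ is $1/w$ times a rational function of $q$ of
bounded degree. It changes sign a bounded number of times, so the total variation
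of $\rho/\omega$ is $O(\delta)$. Dividing Eq.~(\ref{G}) by $G$ and integrating, we
obtain, uniformly in $t\ge0$,
\begin{equation}\label{adiab}
U^2+B^2=U_0^2\,e^{-t/\tau}\,\frac{\omega_0}\omega\,[1+O(\delta)]\ .
\end{equation}

Now let $\xi$ be one of the weights $1$, $1/(1+q^2)$ and $q/(1+q^2)$. By the same
argument, $\xi/\omega$ has total variation $O(1/\omega_0)$. Multiply
Eq.~(\ref{UB}) by $\xi/\omega$ and integrate by parts, using $B(0)=0$ and
Eq.~(\ref{adiab}):
\begin{equation}
\int_0^\infty\xi\,(U^2-B^2)\,dt
=\int_0^\infty UB\Big[\frac d{dt}\Big(\frac\xi\omega\Big)
-\frac{2\gamma\xi}\omega\Big]dt=O(U_0^2/\omega_0)\ .
\end{equation}
In these integrals both $U^2$ and $B^2$ may thus be replaced by half the right
side of Eq.~(\ref{adiab}). This proves the two facts used for Result~4. Since
$\langle(v^y)^2\rangle=U^2/[2(1+q^2)]$, it also proves that
$I^{yy}\simeq\int\langle(v^y)^2\rangle dt$.

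\end{document}
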